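# A short proof of the fast least-squares rate for finite mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen, Nguyen, Westerhout and Guo proved that least squares over finite mixtures of a supersmooth kernel attains the Sobolev minimax rate up to a logarithmic factor, and with no logarithm if the kernel is bandlimited. Their proof uses localised empirical processes and the Massart–Nédélec oracle inequality. We give a one-page proof that uses only Fourier inversion, Plancherel's theorem, the variance of a sample mean and the triangle inequality. The idea is that, for every data set, the least-squares criterion is the squared distance to a sinc kernel estimator, up to a constant and a negligible error. The proof also removes the assumption that the target density is bounded. We give short proofs of the same authors' fixed-scale theorem and $L^p$ quantisation theorem as well.

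## 1. The theorem

Let $\varphi$ be a probability density on $\mathbb R^d$. For $\nu>0$ and $m\ge1$, put $\varphi_\nu(x)=\nu^d\varphi(\nu x)$ and
$$
\mathcal G_{m,\nu}=\Big\{\sum_{j=1}^m \pi_j\,\varphi_\nu(\cdot-\mu_j):\ \mu_j\in\mathbb R^d,\ \pi_j\ge0,\ \sum_j\pi_j=1\Big\}.
$$
The symbols $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ and $\operatorname{dist}$ refer to $L^2(\mathbb R^d)$.

Let $X_1,\dots,X_n$ be i.i.d. with density $f_0\in L^2$, and let $P_n$ be their empirical measure. The least-squares criterion is
$$
L_n(f)=\|f\|^2-2P_nf,\qquad P_nf=\frac1n\sum_{i=1}^n f(X_i).
$$
Throughout, $f_n\in\mathcal G_{m,\nu}$ is any measurable $\epsilon$-minimiser. That is, $L_n(f_n)\le L_n(g)+\epsilon$ for all $g\in\mathcal G_{m,\nu}$.

We write $\hat g(\xi)=\int e^{-2\pi i\xi\cdot x}g(x)\,dx$, and likewise for measures. The hypothesis on the kernel is that, for some $C,c,\beta>0$,
$$
|\hat\varphi(\xi)|\le Ce^{-c|\xi|^\beta}\qquad(\xi\in\mathbb R^d).\tag{F}
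$$
This is Assumption 1 of [1]; our normalisation only changes $C$ and $c$. Under (F), $\hat\varphi$ is integrable, and as in [1] we use the bounded continuous version of $\varphi$. Put
$$
\ell_n=(1+\log n)^{d/\beta}.
$$
If $\varphi$ is *bandlimited*, meaning that $\hat\varphi$ has compact support, one may take $\ell_n=1$ instead throughout.

We measure smoothness by
$$
[f]_s^2=\int|\xi|^{2s}|\hat f(\xi)|^2\,d\xi .
$$
This is a constant multiple of the squared $W^{s,2}$ seminorm used in [1]. Indeed, Plancherel's theorem gives $\|\nabla f\|^2=4\pi^2[f]_1^2$. For $0<s<1$ it gives
$$
\int\frac{\|f(\cdot-z)-f\|^2}{|z|^{d+2s}}\,dz=\int|\hat f(\xi)|^2\int\frac{|e^{-2\pi i\xi\cdot z}-1|^2}{|z|^{d+2s}}\,dz\,d\xi=c_{d,s}[f]_s^2,
$$
by rotating and rescaling $z$.

Constants implied by $\lesssim$ depend only on $d$, $s$, $\varphi$ and the constants in (F).

**Theorem 1.** *Assume (F). Let $0<s\le1$, $\int|x|^s\varphi(x)\,dx\le K_1<\infty$ and $f_0\in W^{s,2}$. Then for all $n,m\ge1$, $\nu>0$ and $\epsilon\ge0$,*
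$$
\mathbb E\|f_n-f_0\|^2\ \lesssim\ \frac{\nu^d}{m}+[f_0]_s^2\,\nu^{-2s}+\frac{\nu^d\ell_n}{n}+\epsilon .\tag{1}
$$
*In particular, fix $M,N>0$ and take $m=\lceil Mn/\ell_n\rceil$, $\nu=N(n/\ell_n)^{1/(2s+d)}$ and $\epsilon=O\big((\ell_n/n)^{2s/(2s+d)}\big)$. Then*
$$
\mathbb E\|f_n-f_0\|^2=O\big((\ell_n/n)^{2s/(2s+d)}\big).
$$

The main estimation theorem of [1], Theorem 9 there, assumes in addition that $f_0\in L^\infty$. Its third term is $M_\nu\ell_n/n$, where $M_\nu=\max(\|f_0\|_\infty,\nu^d\|\varphi\|_\infty)$. Since $\nu^d\le M_\nu/\|\varphi\|_\infty$, Theorem 1 implies every assertion of that theorem, including the bandlimited ones.

## 2. Previous work and what is new

The only earlier proof I know is that of Nguyen, Nguyen, Westerhout and Guo [1]. It has four parts.

1. The oracle inequality of Massart and Nédélec [2] is specialised to least squares (Theorem 32 of [1]). That inequality rests on Talagrand's concentration inequality and a peeling argument. Verifying its variance condition is where boundedness of $f_0$ is used.
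2. The local modulus of continuity of the empirical process is bounded, using a frequency cutoff that depends on the radius of localisation (Lemma 8).
3. A separability argument reduces the suprema to countable classes (Lemma 7).
4. The approximation error is bounded by placing $\varphi_\nu*f_0$ in a closed convex hull, and then invoking the convex approximation theorem of Donahue, Gurvits, Darken and Sontag [3] and translation estimates for Sobolev spaces (Lemmas 1, 3, 25, 27 and 28).

**The new step** is the deterministic inequality (4) below. It says that the least-squares estimator is an approximate projection of a sinc estimator, and so inherits its accuracy. This replaces parts 1–3. Two quantities remain: the risk of the sinc estimator and the approximation error. One bias–variance bound controls both, and this replaces part 4. No result of [1], [2] or [3] is used, and no concentration, entropy or localisation argument takes their place.

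The other ingredients are known.

- The Fourier analysis of kernel estimators goes back to Watson and Leadbetter [4]. For the sinc kernel see Davis [5] and Hjort and Ushakov [6].
- Kim and Guntuboyina [7], following Ibragimov, used the sinc estimator itself to attain the minimax rate for Gaussian location mixtures. The bound $|\hat f|\le|\hat\varphi_\nu|$ for a mixture $f$, and the split into low and high frequencies, appear both there and in [1].
- Producing a short mixture by random sampling is Maurey's argument [8].
- Estimators *defined* by fitting a mixture to a pilot estimate or to low-pass filtered data appear in [9] and [10]. Here the estimator is unchanged, and the pilot appears only in the proof.

Section 3 proves Theorem 1. Section 4 derives the fixed-scale theorem of [1] and two extensions. Section 5 proves the main deterministic result of [1]. The minimax lower bounds and the slower VC-type rate in [1] are separate results and are not treated here.

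## 3. Proof of Theorem 1

We use one probabilistic fact. Let $K,u\in L^2$ be real, let $G$ be a probability measure, and let $G_k$ be the empirical measure of $k$ independent draws from $G$. Then
$$
\mathbb E\|K*G_k-u\|^2\le\|K*G-u\|^2+\frac{\|K\|^2}{k}.\tag{2}
$$
Indeed, for almost every $x$, $(K*G_k)(x)$ is an average of $k$ i.i.d. variables with mean $(K*G)(x)$ and variance at most $(K^2*G)(x)$. Integrating over $x$ gives (2).

**Step 1: the sinc estimator.** Choose $R\ge1$ such that
$$
R^d\lesssim\ell_n\qquad\text{and}\qquad\tau:=\int_{|\xi|>R}|\hat\varphi(\xi)|\,d\xi\lesssim\frac1n .
$$
The choice $R=1+(2c^{-1}\log n)^{1/\beta}$ works, because $e^{-c|\xi|^\beta}\le n^{-1}e^{-c|\xi|^\beta/2}$ for $|\xi|>R$. In the bandlimited case, take instead a fixed $R$ with $\tau=0$.

Let $B=\{|\xi|\le\nu R\}$, and let $S\in L^2$ be the real function with $\hat S=\mathbf 1_B$. Put
$$
\tilde f=S*P_n=\frac1n\sum_{i=1}^nS(\cdot-X_i).
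$$
Its Fourier transform is $\mathbf 1_B\hat P_n$.

**Step 2: least squares is an approximate projection.** Let $f\in\mathcal G_{m,\nu}$. Fourier inversion at the points $X_i$ gives $P_nf=\int\hat f\,\overline{\hat P_n}$. Plancherel's theorem gives $\langle f,\tilde f\rangle=\int_B\hat f\,\overline{\hat P_n}$. Since $|\hat P_n|\le1$ and $|\hat f(\xi)|\le|\hat\varphi(\xi/\nu)|$,
$$
|P_nf-\langle f,\tilde f\rangle|\le\int_{B^c}|\hat f|\le\nu^d\tau .\tag{3}
$$
So $L_n(f)$ is within $2\nu^d\tau$ of $\|f-\tilde f\|^2-\|\tilde f\|^2$. As $f_n$ is an $\epsilon$-minimiser, every $g\in\mathcal G_{m,\nu}$ satisfies
$$
\|f_n-\tilde f\|^2\le\|g-\tilde f\|^2+\epsilon+4\nu^d\tau .\tag{4}
$$
Take square roots, use the triangle inequality on each side, and take the infimum over $g$:
$$
\|f_n-f_0\|\le\operatorname{dist}(f_0,\mathcal G_{m,\nu})+2\|\tilde f-f_0\|+\sqrt{\epsilon+4\nu^d\tau}.\tag{5}
$$
This holds for every data set and every $f_0\in L^2$.

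**Step 3: bias and variance.** Both kernels $K=S$ and $K=\varphi_\nu$ satisfy
$$
|1-\hat K(\xi)|\lesssim|\xi/\nu|^s .
$$
For $S$ this holds because $R\ge1$. For $\varphi_\nu$, the inequality $|1-e^{-2\pi it}|\le\min(2,2\pi|t|)\le2\pi|t|^s$ gives $|1-\hat\varphi(\xi/\nu)|\le2\pi K_1|\xi/\nu|^s$. By Plancherel's theorem, in both cases
$$
\|K*f_0-f_0\|^2\lesssim[f_0]_s^2\,\nu^{-2s}.
$$
Also $\|S\|^2=|B|\lesssim\nu^d\ell_n$ and $\|\varphi_\nu\|^2=\nu^d\|\varphi\|^2$.

Let $G$ be the law of $X_1$. Apply (2) with $u=f_0$, first to $(K,k)=(S,n)$ and then to $(K,k)=(\varphi_\nu,m)$. Since $\varphi_\nu*G_m$ always lies in $\mathcal G_{m,\nu}$, we get
$$
\mathbb E\|\tilde f-f_0\|^2\lesssim[f_0]_s^2\,\nu^{-2s}+\frac{\nu^d\ell_n}{n},
\qquad
\operatorname{dist}(f_0,\mathcal G_{m,\nu})^2\lesssim[f_0]_s^2\,\nu^{-2s}+\frac{\nu^d}{m}.
$$
Square (5), take expectations, and insert these two bounds and $\tau\lesssim1/n$. This proves (1).

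For the stated tuning, $1/m\le\ell_n/(Mn)$, and both $\nu^{-2s}$ and $\nu^d\ell_n/n$ are constant multiples of $(\ell_n/n)^{2s/(2s+d)}$. ∎

## 4. Further consequences of the proof

The next result is Theorem 15 of [1].

**Theorem 2 (fixed scale).** *Assume (F), and let $\mathcal C_\nu$ be the $L^2$ closure of $\bigcup_m\mathcal G_{m,\nu}$. Then $\mathcal C_\nu$ contains $\varphi_\nu*G$ for every probability measure $G$. For every density $f_0\in\mathcal C_\nu$,*
$$
\mathbb E\|f_n-f_0\|^2\lesssim\frac{\nu^d}{m}+\frac{\nu^d\ell_n}{n}+\epsilon .
$$
*In particular, for fixed $\nu$, $m=\lceil Mn/\ell_n\rceil$ and $\epsilon=O(\ell_n/n)$, the risk is $O(\nu^d\ell_n/n)$ uniformly in $f_0$.*

*Proof.* Let $u=\varphi_\nu*G$. By (2) with $K=\varphi_\nu$, and because $|\hat u|^2\le|\hat u|\le|\hat\varphi(\cdot/\nu)|$,
$$
\operatorname{dist}(u,\mathcal G_{m,\nu})^2\le\frac{\nu^d\|\varphi\|^2}{m},\qquad\int_{B^c}|\hat u|^2\le\nu^d\tau .
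$$
The first bound shows that $u\in\mathcal C_\nu$. Both left sides are continuous in $u\in L^2$, so both bounds hold on all of $\mathcal C_\nu$, and in particular for $f_0$. Now (2) with $K=S$ gives $\mathbb E\|\tilde f-f_0\|^2\le\nu^d\tau+|B|/n$. Insert these bounds in (5). ∎

Theorem 1 also extends in two directions.

**Components with different scales.** Theorem 1 remains true if $f_n$ is an $\epsilon$-minimiser over the larger class of $m$-component mixtures of the densities
$$
|\det A|\,\varphi(A(x-\mu)),\qquad \mu\in\mathbb R^d,\quad A\text{ invertible},\quad\|A\|_{\rm op}\le\nu .
$$
The Fourier transform of such a component has modulus $|\hat\varphi(A^{-\top}\xi)|$, and
$$
\int_{B^c}|\hat\varphi(A^{-\top}\xi)|\,d\xi=|\det A|\int_{|A^\top\eta|>\nu R}|\hat\varphi(\eta)|\,d\eta\le\nu^d\tau .
$$
So (3) holds on the larger class, and the rest of the proof is unchanged. This covers Gaussian mixtures whose components have arbitrary covariance matrices $\Sigma_j\succeq\nu^{-2}I$.

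**Smoothness up to two.** If $\varphi$ has mean zero, Theorem 1 also holds for $1<s\le2$, with $W^{s,2}=\{f\in L^2:[f]_s<\infty\}$. The restriction $s\le1$ was used only to obtain $|1-\hat\varphi(\xi)|\lesssim|\xi|^s$. For a centred kernel with a finite $s$-th moment, this follows from $|e^{it}-1-it|\le\min(2|t|,t^2/2)\le2|t|^s$.

## 5. Quantisation and approximation in $L^p$

Lemma 1 and Corollaries 4 and 5 of [1] are proved there through a convex-closure argument and the theorem of [3]. Sampling directly from the mixing measure avoids both. Condition (F) is not assumed in this section.

Let $1<p<\infty$, $1/p+1/q=1$ and $a=\min(1/q,1/2)$. Put $C_p=(\mathbb E|Z|^p)^{1/p}$, where $Z$ is standard normal.

**Theorem 3.** *Let $\varphi\in L^p$ be a probability density.*

*(a) For every probability measure $G$, every $\nu>0$ and every $m\ge1$, some $g\in\mathcal G_{m,\nu}$ satisfies*
$$
\|g-\varphi_\nu*G\|_p\le3C_p\,\nu^{d/q}\|\varphi\|_p\,m^{-a}.
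$$

*(b) Let $f_0\in L^p$ be a density, and put $\omega(y)=\|f_0(\cdot-y)-f_0\|_p$. Suppose that, for some $\alpha>0$, $\int|x|^\alpha\varphi(x)\,dx\le K_1$ and $\omega(y)\le K_2|y|^\alpha$ for all $y$. Then for every $m$ there are $\nu>0$ and $g\in\mathcal G_{m,\nu}$ with*
$$
\|g-f_0\|_p\le\big(3C_p\|\varphi\|_p+K_1K_2\big)\,m^{-a\alpha q/(\alpha q+d)}.
$$

*(c) If $f_0\in W^{s,p}$ with $0<s\le1$, the hypothesis on $\omega$ holds with $\alpha=s$ and with $K_2$ equal to a constant $C_{d,s,p}$ times the $W^{s,p}$ seminorm of $f_0$.*

The rate in (b) is $m^{-\alpha/(\alpha q+d)}$ for $p<2$ and $m^{-\alpha q/(2(\alpha q+d))}$ for $p\ge2$, as in [1].

*Proof.* (a) We use the standard Gaussian symmetrisation at each point $x$. Take a Borel version of $\varphi$. Let $Y_j,Y_j'\sim G$ and $Z_j\sim N(0,1)$, for $j\le m$, all be independent. Put
$$
U_j=\varphi_\nu(x-Y_j),\qquad D_j=U_j-\varphi_\nu(x-Y_j').
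$$
Since $\int\mathbb EU_1^p\,dx=\|\varphi_\nu\|_p^p$, these variables have finite $p$-th moments for almost every $x$.

Given the $Y_j$, the sum $\sum_j|Z_j|D_j$ has mean $\sqrt{2/\pi}\sum_j(U_j-\mathbb EU_j)$. The $D_j$ are independent and symmetric, so this sum has the same law as $\sum_jZ_jD_j$. Given the $D_j$, the latter is centred normal with variance $\sum_jD_j^2$. By Jensen's inequality,
$$
\Big(\frac2\pi\Big)^{p/2}\mathbb E\Big|\sum_j(U_j-\mathbb EU_j)\Big|^p
\le C_p^p\,\mathbb E\Big(\sum_jD_j^2\Big)^{p/2}
\le C_p^p\,m^{\max(1,p/2)}\,\mathbb E|D_1|^p .
$$
The last step uses subadditivity of $t^{p/2}$ if $p\le2$, and convexity if $p\ge2$.

Now use $\mathbb E|D_1|^p\le2^p\,\mathbb EU_1^p$, divide by $m^p$ and integrate over $x$:
$$
\mathbb E\Big\|\frac1m\sum_j\varphi_\nu(\cdot-Y_j)-\varphi_\nu*G\Big\|_p^p\le\big(\sqrt{2\pi}\,C_p\|\varphi_\nu\|_p\,m^{-a}\big)^p .
$$
Some realisation does at least as well as the mean. Since $\sqrt{2\pi}<3$ and $\|\varphi_\nu\|_p=\nu^{d/q}\|\varphi\|_p$, this proves (a).

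(b) By Minkowski's integral inequality,
$$
\|\varphi_\nu*f_0-f_0\|_p\le\int\varphi(y)\,\omega(y/\nu)\,dy\le K_1K_2\,\nu^{-\alpha}.
$$
Add the bound in (a) for $G(dx)=f_0(x)\,dx$. Take $\nu=m^{aq/(\alpha q+d)}$, so that $\nu^{d/q}m^{-a}=\nu^{-\alpha}$.

(c) Let $s=1$. For smooth $f$ we have $f(x-y)-f(x)=-\int_0^1y\cdot\nabla f(x-ty)\,dt$. Minkowski's inequality and mollification then give $\omega(y)\le|y|\,\|\nabla f_0\|_p$.

Let $s<1$ and $y\ne0$, and let $V$ be the ball with the segment $[0,y]$ as a diameter. It is invariant under $z\mapsto y-z$, and $|z|\le|y|$ on $V$. Raise $\omega(y)\le\omega(z)+\omega(y-z)$ to the power $p$ and average over $z\in V$:
$$
\omega(y)^p\le\frac{2^p}{|V|}\int_V\omega(z)^p\,dz\le\frac{2^p|y|^{d+sp}}{|V|}\int_{\mathbb R^d}\frac{\omega(z)^p}{|z|^{d+sp}}\,dz .
$$
The last integral is the $p$-th power of the $W^{s,p}$ seminorm, and $|V|$ is a constant multiple of $|y|^d$. ∎

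## References

[1] H. D. Nguyen, T. Nguyen, J. Westerhout and X. Guo, *Approximation rates for finite mixtures of location-scale models and fast least-squares estimators*, arXiv:2508.10612.

[2] P. Massart and É. Nédélec, *Risk bounds for statistical learning*, Ann. Statist. 34 (2006), 2326–2366.

[3] M. J. Donahue, L. Gurvits, C. Darken and E. Sontag, *Rates of convex approximation in non-Hilbert spaces*, Constr. Approx. 13 (1997), 187–220.

[4] G. S. Watson and M. R. Leadbetter, *On the estimation of the probability density, I*, Ann. Math. Statist. 34 (1963), 480–491.

[5] K. B. Davis, *Mean square error properties of density estimates*, Ann. Statist. 3 (1975), 1025–1030.

[6] N. L. Hjort and N. G. Ushakov, *Upper bounds for the I-MSE and max-MSE of kernel density estimators* (1999), arXiv:2602.20815.

[7] A. K. H. Kim and A. Guntuboyina, *Minimax bounds for estimating multivariate Gaussian location mixtures*, Electron. J. Stat. 16 (2022); arXiv:2012.00444.

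[8] G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle 1980–1981, École Polytechnique, exposé 5.

[9] H. Battey and H. Liu, *Smooth projected density estimation*, arXiv:1308.3968.

[10] Y. De Castro, S. Gadat, C. Marteau and C. Maugis-Rabusseau, *SuperMix: sparse regularization for mixtures*, arXiv:1907.10592.
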